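# Optimal Limits of Data Communication through Quantum Entanglement

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shared entanglement cannot carry data without a medium, but it can multiply the data rate of a noisy one. This paper determines how large the factor can be. For quantum channels with input dimension $d$, the supremum of the ratio of entanglement-assisted to unassisted classical capacity lies between $4d-4$ and $4d+18$. The previous bounds were about $2d$ and $8d^2/\ln d$. For output dimension $n$ and unrestricted input dimension, the supremum lies between $2n^2-2n$ and $2n^2+6n$; even its finiteness had been left open. These results answer both questions posed by Wolff, Belzig, Christandl, Durhuus and Tomamichel, with the exact leading constants.

## 1 Introduction

From the telegraph to the optical fiber, each new medium has raised the question of how much data it can carry. Quantum entanglement adds a second question: how much more can the same medium carry if its two ends share entangled particles?

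Islam, Islam and Salsabil [1] proposed a network whose devices hold plates of entangled particles. They predicted instantaneous transmission with no medium at all. That prediction is ruled out by the no-signalling theorem [2]. Forcing a spin at the sender is a local operation, and it leaves the receiver's reduced state unchanged. We therefore keep the entangled plates, connect the devices by a physical channel, and find the largest improvement in rate that the plates can give. The answer is expressed through three quantities:

- The capacity $C$ of the channel without shared entanglement
- The dimension $d$ of the signal leaving the sender
- The dimension $n$ of the signal reaching the receiver

## 2 Literature Review

Bennett and Wiesner [3] showed that entanglement doubles the capacity of a noiseless quantum channel. Bennett, Shor, Smolin and Thapliyal [4, 5] found the assisted capacity $C_E$ of every channel. They observed that $C_E/C$ approaches $d+1$ for very noisy depolarizing channels, and asked whether the ratio is bounded in fixed dimensions. Holevo's formulas [6] give examples with ratio $2d(1+o(1))$, as noted in [7]. Belzig [8] obtained dimension-dependent bounds for a class of channels.

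The best general result known to us is that of Wolff, Belzig, Christandl, Durhuus and Tomamichel [7]:
$$\frac{C_E}{C}\le\frac{(4d-3)(2d-\frac52)^2}{(2d-\frac32)\ln(2d-\frac32)-2d+\frac52}\sim\frac{8d^2}{\ln d}.$$
They asked whether this can be improved to $O(d)$, and whether any bound depends on the output dimension alone.

We take from [7] the strategy of comparing both capacities with quadratic forms in the Schmidt basis of the entangled input. That work uses entropy estimates found in [9] and a single reference state at the output. Our new ingredients are a sharper quadratic bound on relative entropy, a separate reference state for each Schmidt vector, and a third-moment estimate for random-phase signals. We also use the resolvent representation of such forms [10], Kittaneh's numerical-radius inequality [11], and the uncertainty relation for anticommuting observables (see [12]).

## 3 Research Goals

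Let $R_{\rm in}(d)$ be the supremum of $C_E/C$ over finite-dimensional channels with input dimension $d$ and $C>0$. Define $R_{\rm out}(n)$ likewise for output dimension $n$. Our goals are:

- To determine $R_{\rm in}(d)$ up to an additive constant
- To determine the leading term of $R_{\rm out}(n)$
- To construct channels that attain both leading terms

**Theorem 1.** *Every channel with input dimension $d\ge2$ satisfies $C_E\le(4d+18)\,C$, and*
$$4d-4\le R_{\rm in}(d)\le 4d+18.$$

**Theorem 2.** *Every channel with output dimension $n\ge2$ satisfies $C_E\le(2n^2+6n)\,C$, and*
$$2n^2-2n\le R_{\rm out}(n)\le 2n^2+6n.$$

Theorem 1 improves the bound of [7] for every $d\ge3$. Both upper bounds hold with the Holevo capacity $\chi\le C$ in place of $C$. Section 4 develops the estimates, Section 5 proves the lower bounds, and Section 6 proves the upper bounds.

## 4 Design Architecture of the Link Model

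A link is a completely positive, trace-preserving map $N$ from $d\times d$ matrices to $n\times n$ matrices. Logarithms are natural. For positive operators, not necessarily normalized, put
$$D(S\|T)=\operatorname{Tr}S(\ln S-\ln T)-\operatorname{Tr}S+\operatorname{Tr}T\ \ge 0.$$
For an input state $\rho=\sum_ip_i|i\rangle\langle i|$, write
$$N_{ij}=N(|i\rangle\langle j|),\qquad \sigma_i=N_{ii},\qquad \omega=\sum_{i,j}\sqrt{p_ip_j}\,|i\rangle\langle j|\otimes N_{ij},$$
and $I(\rho)=D(\omega\|\rho\otimes N(\rho))$. We use data processing for $D$ and three published facts.

1. $C\ge\chi$, where $\chi$ is the maximum of $\sum_x\pi_xD(N(\rho_x)\|N(\bar\rho))$ over input ensembles with mean $\bar\rho$ [13, 14]. Equality holds for measure-and-prepare channels [15].
2. $\chi=\min_\sigma\max_\rho D(N(\rho)\|\sigma)$, and the minimum is attained at an output state of $N$ [16].
3. $C_E=\max_\rho I(\rho)$ [5].

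By continuity, it suffices to prove the upper bounds when all $p_i>0$ and all output states are positive definite. We assume this below.

Let $S,T>0$ have spectral projections $P_x,P'_y$. For a function $f(x,y)$, define
$$f_{S,T}(X)=\sum_{x,y}f(x,y)\,\|P_xXP'_y\|_2^2 .$$
For $a,b>0$, completing the square gives
$$\Big(\frac1{ax+by}\Big)_{S,T}(X)=\max_Z\big[2\operatorname{Re}\operatorname{Tr}Z^\dagger X-a\operatorname{Tr}Z^\dagger SZ-b\operatorname{Tr}ZTZ^\dagger\big].\tag{1}$$
Let $L(x,y)=(x-y)/\ln(x/y)$ be the logarithmic mean, with $L(x,x)=x$, and put $K_T=(1/L)_{T,T}$. Since
$$\frac1{L(x,y)}=\int_0^1\frac{d\alpha}{\alpha x+(1-\alpha)y},\tag{2}$$
formula (1) shows that $K_T(X)$ is convex and decreasing in $T$. Also $K_{cT}=K_T/c$. The form $K_T$ is the Hessian of $\operatorname{Tr}T\ln T$, so Taylor's formula gives
$$D(T+X\|T)=\int_0^1(1-t)\,K_{T+tX}(X)\,dt.\tag{3}$$

### 4.1 Sender and Receiver with Entangled Plates

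With $w=\frac12|\ln(x/y)|$, define two kernels
$$g(x,y)=\frac{1+w}{\max(x,y)},\qquad \kappa(x,y)=\frac{h(w)}{\max(x,y)},$$
where
$$h(w)=\max\{0.278+0.312w,\ \ 0.624w-0.034,\ \ w-1.6\}.$$
The kernel $g$ will bound the assisted rate from above, and $\kappa$ will bound the unassisted rate from below. Put $Q_T=g_{T,T}$.

**Lemma 1.** *For $S\ge0$ and $T>0$, we have $D(S\|T)\le Q_T(S-T)$.*

*Proof.* Direct integration gives
$$g(e^{-a},e^{-b})=\tfrac12\int_{\mathbb R}e^r(a-r)_+(b-r)_+\,dr .$$
Put $H=-\ln T$ and $G_r=(H-r)_+$. Then $Q_T(S)=\frac12\int e^r\operatorname{Tr}(SG_rSG_r)\,dr$. In an eigenbasis of $S$, with eigenvalues $\lambda_m$, Jensen's inequality gives
$$\operatorname{Tr}(SG_rSG_r)\ge\sum_m\lambda_m^2(G_r)_{mm}^2\ge\sum_m\lambda_m^2(H_{mm}-r)_+^2 .$$
Integrating and using $y\ge1+\ln y$,
$$Q_T(S)\ge\sum_m\lambda_m^2e^{H_{mm}}\ge\sum_m\lambda_m(1+\ln\lambda_m+H_{mm})=\operatorname{Tr}S+\operatorname{Tr}S(\ln S-\ln T).$$
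Finally, $g(x,x)=1/x$ implies $Q_T(S-T)=Q_T(S)-2\operatorname{Tr}S+\operatorname{Tr}T$. ∎

For widely separated eigenvalues, $g$ is about half of $1/L$. This saving over the usual bound $D(S\|T)\le K_T(S-T)$ is needed for the exact constants.

**Lemma 2.** *For all $p,p',x,y>0$,*
$$\text{(a)}\quad pp'\,g(px,p'y)\le\frac{p+p'}{2L(x,y)},\qquad\qquad\text{(b)}\quad pp'\,g(px,p'y)\le(\sqrt p+\sqrt{p'})^2\,\kappa(x,y).$$
*In particular, $Q_T\le K_T$.*

*Proof.* By symmetry assume $x\ge y$. Put $v=\frac12\ln(p'/p)$ and $u=w-v$. After multiplication by $\sqrt{xy/(pp')}$, both left sides equal $(1+|u|)e^{-|u|}$. The right sides become
$$\frac{w\cosh v}{\sinh w}\qquad\text{and}\qquad(2+2\cosh v)\,e^{-w}h(w).$$
Moving $v$ to the nearest point of $[0,w]$ increases the left side and decreases both right sides. So assume $u,v\ge0$.

(a) The case $w=0$ is an equality. Otherwise the claim is $(1+u)(e^{2v}-e^{-2u})\le(u+v)(e^{2v}+1)$. The right side minus the left side equals
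$$(e^{2v}+1)(v-\tanh v)+(1+e^{-2u})(u-\tanh u)\ge0 .$$

(b) The claim is $\ell_v(w)\le h(w)$, where $\ell_v(w)=(1+w-v)/(1+e^{-v})^2$. For $r\ge1$, set
$$w_r=\frac{r-1}2+\ln r,\qquad T_r=\frac{r^2}{2r+2}.$$
The convex function $v\mapsto v+T_r(1+e^{-v})^2$ has minimum $1+w_r$, attained at $v=\ln r$. Hence $\ell_v(w_r)\le T_r$ for every $v$. We use three values of $r$:

| $r$ | $w_r$ | $T_r$ |
|---|---|---|
| $1$ | $0$ | $1/4$ |
| $9/5$ | $>0.987$ | $81/140<0.579$ |
| $6$ | $>4.29$ | $18/7<2.572$ |

The first line defining $h$ exceeds $T_r$ at the first two nodes, and the second line does so at the last two. Since $\ell_v$ is affine in $w$, the claim holds on $[0,w_6]$. The third line exceeds $T_6$ at $w_6$ and has slope 1, while $\ell_v$ has slope less than 1. This covers $w\ge w_6$. ∎

### 4.2 Sender and Receiver without Entanglement

Given $\rho$ as above, define
$$q_i=\tfrac12\big(p_i+\tfrac1d\big),\qquad\sigma=\sum_iq_i\sigma_i,\qquad B_i=\sqrt{\sigma_i}-\sqrt\sigma,\qquad\tau_i=\sigma+4B_i^2+4\sum_jq_jB_j^2 .$$
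These operators satisfy
$$\sigma\le\tau_i,\qquad\sigma_i\le\tfrac54\tau_i,\qquad\sum_jq_j\tau_j\le2\tau_i .\tag{4}$$
The middle inequality follows from $\frac54\sigma+5B_i^2-\sigma_i=(\frac12\sqrt\sigma-2B_i)^2$. The other two are immediate.

**Lemma 3.** $\sum_ip_iD(\sigma_i\|\tau_i)\le14\chi$.

*Proof.* Put $D_i=D(\sigma_i\|\sigma)$. Then $\sum q_iD_i\le\chi$, and so $\sum p_iD_i\le2\chi$. Expanding in the eigenbases of $\sigma_i$ and $\sigma$, the scalar inequality $x\ln(x/y)-x+y\ge(\sqrt x-\sqrt y)^2$ gives $\operatorname{Tr}B_i^2\le D_i$. Operator monotonicity of the logarithm now gives
$$D(\sigma_i\|\tau_i)\le D_i+\operatorname{Tr}(\tau_i-\sigma)\le5D_i+4\chi .$$
Average with weights $p_i$. ∎

**Lemma 4.** $\displaystyle\sum_{i\ne j}q_iq_j\,\kappa_{\tau_i,\tau_j}(N_{ij})\le\chi$.

*Proof.* Define a finitely supported positive measure $\mu$ on pairs $(x,y)$ by
$$\int f\,d\mu=\sum_{i\ne j}q_iq_j\,f_{\tau_i,\tau_j}(N_{ij}).$$
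It is symmetric in $x,y$ because $N_{ji}=N_{ij}^\dagger$. Put $\Psi(a,b)=\int(ax+by)^{-1}d\mu$.

**(i) The signals.** Let the $z_i$ be independent uniform fourth roots of unity. The sender transmits $\sum_i\sqrt{q_i}\,z_i|i\rangle$. The output is $\sigma+X$, where
$$X=\sum_{i\ne j}\zeta_{ij}N_{ij},\qquad\zeta_{ij}=\sqrt{q_iq_j}\,z_i\bar z_j .$$
Since $\mathbb EX=0$, we have $\chi\ge\mathbb E\,D(\sigma+X\|\sigma)$. Define
$$F(t,\alpha)=\mathbb E\Big(\frac1{\alpha x+(1-\alpha)y}\Big)_{\sigma+tX,\ \sigma+tX}(X).$$
As $X$ is Hermitian, $F(t,\alpha)=F(t,1-\alpha)$. Thus (2) and (3) give
$$\chi\ge\int_0^12(1-t)\int_0^{1/2}F(t,\alpha)\,d\alpha\,dt.\tag{5}$$

**(ii) The test operators.** Fix $a,b>0$. Let $M_{ij}=N_{ij}$ for $i\ne j$, and $M_{ii}=0$. Let $Z_{ij}$ solve
$$a\tau_iZ_{ij}+bZ_{ij}\tau_j=M_{ij},$$
so that $Z_{ii}=0$, and put $Z=\sum_{i\ne j}\zeta_{ij}Z_{ij}$. Write $\mathbb A$ for the average over independent indices $i,j,k$ with law $q$. Set
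$$U=\mathbb A\|\tau_i^{1/2}Z_{ij}\|_2^2=\int\frac{x\,d\mu}{(ax+by)^2},\qquad V=\mathbb A\|Z_{ij}\tau_j^{1/2}\|_2^2=\int\frac{y\,d\mu}{(ax+by)^2}.$$
Orthogonality of the phases and (4) give
$$\mathbb E\operatorname{Tr}Z^\dagger X=\Psi(a,b)=aU+bV,\qquad\mathbb E\operatorname{Tr}Z^\dagger\sigma Z\le U,\qquad\mathbb E\operatorname{Tr}Z\sigma Z^\dagger\le V.$$
Put $\Gamma=\mathbb E\operatorname{Tr}Z^\dagger XZ$ and $\Gamma'=\mathbb E\operatorname{Tr}ZXZ^\dagger$. Using $Z$ in (1) yields
$$F(t,\alpha)\ge2\Psi(a,b)-\alpha(U+t|\Gamma|)-(1-\alpha)(V+t|\Gamma'|).\tag{6}$$
A product of three off-diagonal $\zeta$'s has nonzero mean only when its index pairs form a directed triangle. The two possible arrangements give
$$\Gamma=\mathbb A\operatorname{Tr}Z_{ik}^\dagger M_{ij}Z_{jk}+\mathbb A\operatorname{Tr}Z_{kj}^\dagger M_{ij}Z_{ki}.\tag{7}$$

**(iii) An estimate for all $\alpha$.** By complete positivity, the block matrix $\left(\begin{smallmatrix}\sigma_i&N_{ij}\\N_{ji}&\sigma_j\end{smallmatrix}\right)$ is positive. Hence, for all matrices $W,W'$,
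$$|\operatorname{Tr}W^\dagger M_{ij}W'|\le\|\sigma_i^{1/2}W\|_2\,\|\sigma_j^{1/2}W'\|_2 .\tag{8}$$
By Cauchy–Schwarz and (4), the first term of (7) has modulus at most $\mathbb A\|\sigma_i^{1/2}Z_{ik}\|_2^2\le\frac54U$. The second has modulus at most
$$\mathbb A\|\sigma_i^{1/2}Z_{kj}\|_2^2=\mathbb A\|\sigma^{1/2}Z_{kj}\|_2^2\le U.$$
So $|\Gamma|\le\frac94U$. The same argument applied to $Z^\dagger=\sum\zeta_{ij}Z_{ji}^\dagger$ gives $|\Gamma'|\le\frac94V$.

From now on put $c=1+\frac94t$ and $b=c(1-\alpha)$. Choosing $a=c\alpha$ in (6) gives
$$F(t,\alpha)\ge\Psi(c\alpha,b).\tag{9}$$

**(iv) An estimate for small $\alpha$.** Choosing $a=\alpha\le\frac12$ instead gives $F(t,\alpha)\ge\Psi(\alpha,b)-t\alpha|\Gamma|$. We now bound $\Gamma$ in a second way.

We have $Z_{ij}=\int_0^\infty e^{-s\alpha\tau_i}M_{ij}e^{-sb\tau_j}\,ds$. For a unit vector $\xi$,
$$\int_0^\infty\|\tau_i^{1/2}e^{-s\alpha\tau_i}\xi\|^2ds=\frac1{2\alpha},$$
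and similarly with $b$ in place of $\alpha$. So (8), (4) and Cauchy–Schwarz bound the operator norm:
$$\|Z_{ij}\|_\infty\le\nu:=\frac5{8\sqrt{\alpha b}}.$$
Next write $M_{ij}=\tau_iY_{ij}+Y_{ij}\tau_j$, and put $J=\frac12\Psi(1,1)$. Symmetry of $\mu$ and $b\ge\alpha$ give
$$\mathbb A\|\tau_i^{1/2}Y_{ij}\|_2^2=\mathbb A\|Y_{ij}\tau_j^{1/2}\|_2^2=J,\qquad U\le J/\alpha^2 .$$
If $\|W\|_\infty,\|W'\|_\infty\le\nu$, Hölder's inequality gives
$$|\operatorname{Tr}W^\dagger M_{ij}W'|\le\nu\|\tau_i^{1/2}W\|_2\|\tau_i^{1/2}Y_{ij}\|_2+\nu\|Y_{ij}\tau_j^{1/2}\|_2\|\tau_j^{1/2}W'\|_2 .$$
The first term of (7) therefore has modulus at most $2\nu\sqrt{UJ}$. The second has modulus at most $2\nu\sqrt{2UJ}$, because $\mathbb A\|\tau_i^{1/2}Z_{kj}\|_2^2\le2U$ by (4). Hence $\alpha|\Gamma|\le(1+\sqrt2)\,\nu\,\Psi(1,1)$. Since $\frac58(1+\sqrt2)<1.51$,
$$F(t,\alpha)\ge\Psi(\alpha,b)-\frac{1.51\,t}{\sqrt{\alpha(1-\alpha)}}\,\Psi(1,1).\tag{10}$$

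**(v) Integration.** In (5), use (10) for $\alpha\le1/900$ and (9) elsewhere. We split the result into three parts, each an integral against $\mu$. Since $\mu$ is symmetric, we symmetrize each kernel and evaluate it at $x\ge y$. Note that $t$ has mean $1/3$ under the density $2(1-t)$.

The first part is $\Psi(c\alpha,b)$, integrated over the whole range. By (2), its kernel is
$$\frac{\theta}{2L(x,y)}=\frac{\theta\,(w+w\coth w)}{2x}\ge\frac\theta x\max\Big\{\frac{1+w}2,\ w\Big\},$$
where
$$\theta=\int_0^1\frac{2(1-t)}{c}\,dt=\frac{32}{81}\Big(\frac{13}4\ln\frac{13}4-\frac94\Big)>0.624 .$$

The second part is $\Psi(\alpha,b)-\Psi(c\alpha,b)$, integrated over $\alpha\le1/900$. Its kernel is nonnegative for both orders of $x,y$, and decreases with $b$. Put $\lambda=x/(900y)$. Since $b\le c$,
$$x\int_0^{1/900}\Big(\frac1{\alpha x+by}-\frac1{c\alpha x+by}\Big)d\alpha\ \ge\ \ln\Big(1+\frac\lambda c\Big)-\frac{\ln(1+\lambda)}c\ \ge\ \Big(1-\frac1c\Big)\ln\lambda-\ln c .$$
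Here $\ln\lambda=2(w-\ln30)$, and the mean of $\ln c$ is at most $\ln\frac74$. Symmetrization retains at least half of this contribution. Because $(1-\theta)\ln30+\frac12\ln\frac74<1.56$, the second kernel is at least
$$\frac1x\big((1-\theta)w-1.56\big)_+ .$$

The third part is the subtracted term in (10). Its kernel has magnitude at most
$$\frac{1.51}3\cdot\frac2{\sqrt{899}}\cdot\frac1{x+y}<\frac{0.034}x .$$

The three kernels add up to at least $h(w)/x=\kappa(x,y)$. Thus $\chi\ge\int\kappa\,d\mu$. ∎

## 5 Proposed Channels with Near-Maximal Gain

Both lower bounds come from one construction.

**Lemma 5.** *Let $A_{ab}$, for $1\le a<b\le n$, be $d\times d$ matrices with zero diagonal, not all zero. Suppose that $\sum_{a<b}|\langle\psi|A_{ab}|\psi\rangle|^2\le\frac14$ for every unit vector $\psi$. Then, over measure-and-prepare channels with these dimensions,*
$$\sup\frac{C_E}C\ge4\sum_{a<b}\langle1|A_{ab}A_{ab}^\dagger|1\rangle .$$

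*Proof.* Fix a state $\sigma=\operatorname{diag}(s_1,\dots,s_n)>0$. Define $N_\varepsilon(X)=\sigma\operatorname{Tr}X+\varepsilon\Lambda(X)$, where
$$\Lambda(X)=\sum_{a<b}\sqrt{L(s_a,s_b)}\,\Big(\operatorname{Tr}(XA_{ab})\,|a\rangle\langle b|+\operatorname{Tr}(XA_{ab}^\dagger)\,|b\rangle\langle a|\Big).$$
Take a finite measurement $\{E_r\}$ whose elements span the Hermitian matrices. Then $\Lambda(X)=\sum_r\operatorname{Tr}(E_rX)\Lambda_r$ for some traceless Hermitian $\Lambda_r$. Hence
$$N_\varepsilon(X)=\sum_r\operatorname{Tr}(E_rX)(\sigma+\varepsilon\Lambda_r)$$
is a nonconstant measure-and-prepare channel for small $\varepsilon>0$. Facts 1 and 2 and formula (3) give
$$0<C=\chi\le\max_\rho D(N_\varepsilon(\rho)\|\sigma)\le\tfrac14\varepsilon^2+O(\varepsilon^3).$$
For $\rho=\operatorname{diag}(p_i)>0$ we have $N_\varepsilon(\rho)=\sigma$. So Fact 3 and formula (3) give
$$C_E\ge\varepsilon^2\sum_{a<b}\sum_{i,j}p_ip_j\,|\langle j|A_{ab}|i\rangle|^2\frac{L(s_a,s_b)}{L(p_is_a,p_js_b)}+O(\varepsilon^3).$$
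First let $\varepsilon\to0$. Next take $s_a$ proportional to $\eta^a$ and let $\eta\to0$. The quotient of logarithmic means tends to $1/p_i$, so
$$\sup C_E/C\ge4\sum_{a<b}\operatorname{Tr}\rho A_{ab}A_{ab}^\dagger .$$
Finally let $\rho\to|1\rangle\langle1|$. ∎

### 5.1 Channels for a Fixed Sender Dimension

Take $n=d$ and $A_{1b}=|1\rangle\langle b|$ for $b=2,\dots,d$, with all other $A_{ab}=0$. The sum in the hypothesis equals $|\psi_1|^2(1-|\psi_1|^2)\le\frac14$. Hence $R_{\rm in}(d)\ge4(d-1)$.

### 5.2 Channels for a Fixed Receiver Dimension

Take $m=\binom n2$ and $d=2^m$. Let the $A_{ab}$ be the annihilation operators of $m$ fermionic modes, written in the occupation basis, with the vacuum as the first basis vector.

Each operator has the form $(\gamma_{2r-1}+\mathrm i\gamma_{2r})/2$, where $\gamma_1,\dots,\gamma_{2m}$ are anticommuting Hermitian unitaries. For every real unit vector $u$, we have $(\sum_r u_r\gamma_r)^2=I$. Therefore $\sum_r\langle\psi|\gamma_r|\psi\rangle^2\le1$, which is the hypothesis of Lemma 5. Each $A_{ab}A_{ab}^\dagger$ has expectation 1 in the vacuum. Hence $R_{\rm out}(n)\ge4m=2n(n-1)$.

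## 6 End-to-End Rate Limits

### 6.1 Limit Set by the Sender: Proof of Theorem 1

Fix $\rho$ and use the notation of Section 4.2. Put
$$\omega_0=\sum_ip_i|i\rangle\langle i|\otimes\sigma_i,\qquad\tau=\sum_ip_i|i\rangle\langle i|\otimes\tau_i,\qquad\Delta=\sum_ip_iD(\sigma_i\|\tau_i).$$

**(i)** Since $\omega_0$ is the block-diagonal part of $\omega$,
$$I(\rho)=D(\omega\|\omega_0)+\sum_ip_iD(\sigma_i\|N(\rho)),\qquad D(\omega\|\tau)=D(\omega\|\omega_0)+\Delta .$$
Hence $I(\rho)\le\chi+D(\omega\|\tau)-\Delta$.

**(ii)** Lemma 1 gives
$$D(\omega\|\tau)\le\sum_ip_i\,Q_{\tau_i}(\sigma_i-\tau_i)+\sum_{i\ne j}p_ip_j\,g_{p_i\tau_i,\,p_j\tau_j}(N_{ij}).$$

**(iii)** By (4), $\tau_i+t(\sigma_i-\tau_i)\le(1+t/4)\tau_i$. Formula (3), Jensen's inequality and $Q\le K$ give
$$D(\sigma_i\|\tau_i)\ge K_{\tau_i}(\sigma_i-\tau_i)\int_0^1\frac{1-t}{1+t/4}\,dt\ge\tfrac6{13}\,Q_{\tau_i}(\sigma_i-\tau_i).$$
So the first sum in (ii) is at most $\frac{13}6\Delta$.

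**(iv)** The choice of $q$ gives
$$4d\,q_iq_j=p_i+p_j+d\,p_ip_j+\tfrac1d\ge(\sqrt{p_i}+\sqrt{p_j})^2 .$$
By Lemmas 2(b) and 4, the second sum in (ii) is at most $4d\chi$.

**(v)** With Lemma 3, we conclude that
$$I(\rho)\le(4d+1)\chi+\tfrac76\Delta\le\big(4d+\tfrac{52}3\big)\chi\le(4d+18)\chi .$$
Together with Section 5.1, this proves Theorem 1. ∎

### 6.2 Limit Set by the Receiver: Proof of Theorem 2

Let $\sigma=\sum_as_a|a\rangle\langle a|$ be the minimizer in Fact 2. Define input operators $A_{ab}$ by $\langle a|N(X)|b\rangle=\operatorname{Tr}(XA_{ab})$. Let $l_a$ and $m_a$ be the smallest and largest eigenvalues of $A_{aa}$. Since $\sigma$ is an output state, $l_a\le s_a\le m_a$.

**(i) Diagonal entries.** For $x\in\{l_a,m_a\}$, data processing and (3) give
$$\chi\ge x\ln\frac x{s_a}-x+s_a\ge\frac{(x-s_a)^2}{2m_a}.$$
Hence $(m_a-l_a)^2\le8m_a\chi$.

**(ii) Off-diagonal entries.** Fix $a\ne b$ and a pure input $\psi$. Write the compression of its output to $\operatorname{span}\{|a\rangle,|b\rangle\}$ as $P+X$, with $P$ diagonal and $X$ off-diagonal. Pinching, and dropping the nonnegative contribution of the complementary block, gives
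$$\chi\ge D\big(P+X\,\|\operatorname{diag}(s_a,s_b)\big)\ge D(P+X\|P).$$
Conjugation by $\operatorname{diag}(1,-1)$ shows that the convex function $t\mapsto K_{P+tX}(X)$ is even. It is therefore smallest at $t=0$, and (3) gives
$$\chi\ge\tfrac12K_P(X)\ge\frac{|\langle\psi|A_{ab}|\psi\rangle|^2}{L(m_a,m_b)} .$$
This holds for all $\psi$. So the Hermitian operators $\operatorname{Re}A_{ab}$ and $\operatorname{Im}A_{ab}$ have squared norm at most $L(m_a,m_b)\chi$. As in [11],
$$\tfrac12(A_{ab}^\dagger A_{ab}+A_{ab}A_{ab}^\dagger)=(\operatorname{Re}A_{ab})^2+(\operatorname{Im}A_{ab})^2\le2L(m_a,m_b)\,\chi\,I .$$

**(iii) The assisted rate.** Put $T=\operatorname{diag}(m_a)$ and $\tilde A_{ab}=A_{ab}-\delta_{ab}m_aI$. We have
$$D(\omega\|\rho\otimes T)=I(\rho)+D(N(\rho)\|T)\ge I(\rho).$$
The entry of $\omega-\rho\otimes T$ in row $(i,a)$ and column $(j,b)$ is $\sqrt{p_ip_j}\,\langle j|\tilde A_{ab}|i\rangle$. Lemmas 1 and 2(a) therefore give
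$$I(\rho)\le\sum_{a,b}\sum_{i,j}\frac{(p_i+p_j)\,|\langle j|\tilde A_{ab}|i\rangle|^2}{2L(m_a,m_b)}=\sum_{a,b}\frac{\operatorname{Tr}\rho\,(\tilde A_{ab}^\dagger\tilde A_{ab}+\tilde A_{ab}\tilde A_{ab}^\dagger)}{2L(m_a,m_b)} .$$

**(iv) Counting.** By (i), each of the $n$ diagonal terms is at most $8\chi$. By (ii), each of the other $n(n-1)$ terms is at most $2\chi$. Hence $C_E\le(2n^2+6n)\chi$. Together with Section 5.2, this proves Theorem 2. ∎

## 7 Challenges

Three questions remain:

- The exact values of $R_{\rm in}(d)$ and $R_{\rm out}(n)$. Our intervals have widths $22$ and $8n$, and for $d=2$ the upper bound of [7] is still smaller than ours.
- The largest gain when $C$ must exceed a given value. The channels of Section 5 approach their ratios as both capacities tend to zero.
- The largest gain with a limited supply of entanglement. The upper bounds still apply, but the lower bounds assume an unlimited supply.

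## 8 Conclusion

Entangled plates cannot replace a communication medium: a link with zero capacity still has zero capacity when they are added. On a working link, the largest factor by which they can raise the rate is $4d+O(1)$ for a $d$-dimensional input and $2n^2+O(n)$ for an $n$-dimensional output. Measure-and-prepare channels already attain both leading terms. These limits apply to every finite-dimensional memoryless link of an entanglement-based network, including any physical realization of the architecture in [1].
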